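\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\gr}{\mathrm{Gr}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
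\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Resolution of period map and stable Lefschetz pencils]{Resolution of period map and stable Lefschetz pencils for hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For hypersurfaces of every degree and dimension, we resolve the period map from the GIT moduli space to the Baily--Borel compactification of the period image by one explicit normalized blow-up. The blow-up records the $j$-invariants of all quadruples of singular members in a pencil of hyperplane sections. For odd-dimensional hypersurfaces, its center is exactly the indeterminacy locus found by Park. The result follows from a theorem about arbitrary families of projective manifolds over a normal base: the period map extends, and a nilpotent orbit theorem holds, wherever the critical values of a Lefschetz pencil have a limit as a stable pointed rational curve. We also prove that, over hypersurfaces with isolated singularities, the minimal resolution is local on the singularities and is unchanged by double suspension.
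\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic problem in the moduli theory of hypersurfaces is to follow their Hodge structures to the boundary. Fix $n\ge2$ and $d\ge3$, and let $P:=\P|\O_{\P^n}(d)|$ be the space of degree $d$ hypersurfaces in $\P^n$. Bakker, Filipazzi, Mauri, and Tsimerman \cite{BFMT25} constructed a Baily--Borel compactification $\overline\M^{\rm BB}_{(n,d)}$ of the period image of the primitive middle cohomology. This gives rational maps
$$
\overline\Phi:P\dashrightarrow\overline\M^{\rm BB}_{(n,d)}\quad\text{and}\quad
\overline{\mathcal P}:\overline\M^{\rm GIT}_{(n,d)}\dashrightarrow\overline\M^{\rm BB}_{(n,d)}.
$$
For $(n,d)\ne(3,3)$, Park \cite[Theorem 1.1]{Park26} found where they are regular. The singularities must be nodes when $n$ is even, and suspensions of semi-log canonical surface singularities when $n$ is odd. He presents this as a first step toward resolving the period map and giving the resolution a moduli-theoretic meaning.

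That larger problem has been solved in a few cases of low degree, such as plane sextics through their double covers \cite{Shah80}, cubic threefolds \cite{CML09,CMGHL21}, cubic fourfolds \cite{Looijenga09,Laza10}, and quartic surfaces \cite{ADL23}. These solutions rest on a detailed study of the semistable hypersurfaces, which is not available in general. Any log resolution of the discriminant resolves $\overline\Phi$, but it does not tell us which geometric data determine the limit of the periods.

In this paper, we identify such data and write down a resolution for all $(n,d)$.

\smallskip
\noindent
{\bf Definition.} Let $\GG$ be the Grassmannian of pencils of hyperplanes in $\P^n$. On a smooth hypersurface $X=\{f=0\}$, a general pencil $\ell\simeq\P^1$ has $\delta=d(d-1)^{n-1}$ singular members, and any four of them have a $j$-invariant. The \emph{$j$-covariant} $\Psi_f$ is the form on $\GG\times\P^1$, given by \eqref{eqn:Psi} and \eqref{eqn:Psi f}, whose roots over $\ell$ are these $\binom\delta4$ numbers. Its coefficients are polynomials in $f$, and they generate an ideal sheaf $\mathfrak a\subset\O_P$. We denote by $P^{\rm Lef}\to P$ the normalized blow-up of $\mathfrak a$.

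\begin{thm}\label{thm:main}
Let $n\ge2$ and $d\ge3$.
\begin{enumerate}
\item The zero locus of $\mathfrak a$ is the set of hypersurfaces having a singular point that is not a node.
\item The period map lifts to a morphism $P^{\rm Lef}\to\overline\M^{\rm BB}_{(n,d)}$.
\item There is a GIT quotient $\overline\M^{\rm Lef}_{(n,d)}$ of $P^{\rm Lef}$ with morphisms
$$
\overline\M^{\rm GIT}_{(n,d)}\longleftarrow\overline\M^{\rm Lef}_{(n,d)}\longrightarrow\overline\M^{\rm BB}_{(n,d)}
$$
resolving $\overline{\mathcal P}$. The left morphism is projective, and it is an isomorphism over the locus of stable hypersurfaces with at worst nodes.
\end{enumerate}
\end{thm}

When $n$ is even, the center of the blow-up is therefore exactly the indeterminacy locus. Up to finite ambiguity, a point of $P^{\rm Lef}$ is a hypersurface together with a limit of the divisors $\{\Psi_f=0\}$. Such a point assigns to a general pencil a stable rational curve with $\delta$ unordered marked points, namely the limit of the singular members.

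Theorem \ref{thm:main} is deduced from a statement that holds for all projective manifolds, with no hypothesis on how they degenerate.

\begin{thm}\label{thm:pencil}
Let $B$ be a normal variety and $B^o\subset B$ a smooth dense open subset. Let $\X\subset\P^r\times B^o$ be a smooth projective family of connected varieties of dimension $m\ge1$. Suppose that a pencil of hyperplanes cuts out a Lefschetz pencil with $\delta\ge4$ singular members on every fiber. If the resulting map
$$
B^o\to\overline M_{0,\delta}/S_\delta
$$
extends to $B$, then the period map of $H^m_{\rm prim}(\X_b,\Z)$ extends to a morphism from $B$ to the Baily--Borel compactification of the period image.

Furthermore, on a finite cover of $B$, the Hodge bundles extend to vector bundles which pull back to the canonical extensions on a log resolution.
\end{thm}

We prove a more precise form in Theorem \ref{thm:nilpotent orbit}. It is a nilpotent orbit theorem on the possibly singular base $B$, in which the role of boundary coordinates is played by the smoothing parameters of the nodes of the stable rational curve. It gives the limiting mixed Hodge structures of all one-parameter degenerations through a point of $B$.

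The $j$-covariant makes sense for any variety whose dual is a hypersurface of degree at least $4$, and this can always be arranged by a Veronese re-embedding. Hence the same blow-up applies, for instance, to any component of a Hilbert scheme whose general member is smooth and connected.

\begin{cor}\label{cor:general}
Let $B$ be a normal variety, and let $\X\subset\P^r\times B^o$ be a smooth projective family of connected $m$-folds over a smooth dense open subset, where $m\ge1$. Suppose that the dual of a general fiber is a hypersurface of degree at least $4$. Then the compactified period map of $H^m_{\rm prim}$ is regular on the normalized graph of the rational map sending $b$ to the $j$-covariant of $\X_b$.
\end{cor}

Every normal resolution of $\overline\Phi$ dominates the normalization $P^{\min}$ of its graph. The resolution $P^{\rm Lef}$ need not be minimal. For example, when $n$ is odd, it modifies the locus of $A_2$ singularities, where $\overline\Phi$ is already regular. Our last result concerns $P^{\min}$ itself. For an isolated hypersurface singularity $h$, let $\Def(h)$ be the base of its semiuniversal deformation. Adding squares of new variables to $h$ does not change this base.

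\begin{thm}\label{thm:minimal}
To each isolated hypersurface singularity $h$ in at least two variables, one can attach a normal projective modification $\Def^{H}(h)\to\Def(h)$, which is an isomorphism away from the discriminant, with the following properties.
\begin{enumerate}
\item Suppose that $X\subset\P^n$ has isolated singularities $h_1,\dots,h_k$. Over a small neighborhood $U\subset P$ of $[X]$, the space $P^{\min}$ is the normalized graph of the meromorphic map
$$
U\dashrightarrow\Def^H(h_1)\times\dots\times\Def^H(h_k).
$$
\item We have $\Def^H(h+u^2+v^2)=\Def^H(h)$.
\end{enumerate}
\end{thm}

Thus the local factors do not depend on $d$, and they depend on $n$ only through its parity. When $n$ is even and the singularities have corank at most $2$, the minimal resolution is computed by the stable reduction of plane curves; see Corollary \ref{cor:corank}. We do not obtain a modular description of $P^{\min}$ for arbitrary singularities.

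The proofs combine several known ideas. For curves, Theorem \ref{thm:pencil} amounts to the theory of admissible covers \cite{HM82} together with the extension of the Torelli map \cite{Namikawa73}. Controlling a degeneration by a family of stable pointed curves is de Jong's method \cite{deJong96}, and the action of braids on Lefschetz thimbles is classical \cite{AGV88}. Building on \cite{dJO97}, Cautis \cite{Cautis09} proved that maps to $\overline M_g$ and to the Satake compactification extend wherever the local monodromy is virtually abelian, and he indicated the same for other Shimura varieties. Extension results of this kind were applied to curves with ADE singularities in \cite{CML13}. The new point here is that a stable limit of the critical values forces the local monodromy on $H^m_{\rm prim}$ to be virtually abelian, in every dimension and for arbitrary singularities.

Throughout, varieties are irreducible and defined over $\C$, and integral cohomology is taken modulo torsion.

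\section{Preliminaries}

\subsection{Griffiths bundle and Baily--Borel compactification}\label{sec:Hodge}

Let $Y$ be a complex manifold with a simple normal crossing divisor $D$. Let $\V$ be an effective polarized variation of $\Z$-Hodge structures of weight $m$ on $Y\sm D$, with reference fiber $V_\Z$. We view its Hodge filtration as a multivalued map $F$ to a flag variety $\Fl$ of $V_\C$.

The monodromy around a component of $D$ is quasi-unipotent \cite[Lemma 4.5]{Schmid73}. Suppose that it is unipotent. Write $D=\{t_1\cdots t_k=0\}$ locally, and let $M_j$ be the logarithm of the monodromy around $t_j=0$. By \cite[Theorem 4.12]{Schmid73}, the map
\begin{equation}\label{eqn:Schmid}
\exp\Big(-\sum_j\frac{\log t_j}{2\pi i}M_j\Big)F
\end{equation}
extends holomorphically across $D$. Deligne's canonical extension $\overline{\mathcal V}$ is trivialized by the sections $\exp\big(\sum_j\frac{\log t_j}{2\pi i}M_j\big)v$ for $v\in V_\C$. In this frame, \eqref{eqn:Schmid} is the extended Hodge filtration. The \emph{Griffiths bundle} is
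$$
\G_Y:=\bigotimes_{p=1}^m\det F^p\overline{\mathcal V}.
$$
For quasi-unipotent monodromy, $\G_Y$ is defined as a $\Q$-line bundle by passing to a cover. Its formation commutes with pullback by maps of pairs.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{BFMT25}}]\label{thm:BFMT}
Let $\V$ be a polarized variation of $\Z$-Hodge structures on a smooth variety $S$. The period image has a projective compactification $\overline M^{\rm BB}$ with an ample $\Q$-line bundle $\O(1)$ satisfying the following. If $S$ is the complement of a simple normal crossing divisor in a smooth variety $\overline S$, then the period map extends to $\overline S\to\overline M^{\rm BB}$, and $\O(1)$ pulls back to $\G_{\overline S}$.
\end{thm}

In particular, $\G_{\overline S}$ has nonnegative degree on every complete curve, and the degree is zero exactly when the curve is contracted.

Let $Z\subset Y$ be an irreducible compact curve. Choose a smooth Zariski open subset $Z^o\neq\emptyset$ of $Z$ that meets only those components of $D$ which contain $Z$. The following standard description of $\G_Y|_Z$ is used only in Section \ref{sec:minimal}.

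\begin{thm}[\cite{CKS86,GGLR17}]\label{thm:restriction}
Suppose that the local monodromy is unipotent. Let $W$ be the weight filtration of the sum of the $M_j$ over the components of $D$ containing $Z$. These $M_j$ act trivially on $\gr^W\V$, which is a direct sum of polarizable variations of $\Z$-Hodge structures on $Z^o$. The degree of $\G_Y$ on $Z$ equals the degree of the Griffiths bundle of $\gr^W\V$. In particular, it is zero if and only if $\gr^W\V$ has finite monodromy on $Z^o$.
\end{thm}

We say that $\V$ has \emph{level three} if its monodromy is trivial modulo $3$. In that case, a quasi-unipotent monodromy operator is unipotent, and one of finite order is trivial. Indeed, if an eigenvalue $\zeta$ is a root of unity, then $(\zeta-1)/3$ is an algebraic integer whose conjugates all have absolute value less than $1$, so it vanishes.

\subsection{Regularity of rational maps}

\begin{lem}\label{lem:regular}
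Let $\phi:B\dashrightarrow M$ be a rational map from a normal variety to a projective variety. Then $\phi$ is regular in each of the following cases.
\begin{enumerate}
\item Its composition with a finite morphism $M\to M'$ is regular.
\item Its composition with a finite surjective morphism $B'\to B$ is regular.
\item Its composition with a proper birational morphism $\mu:\wt B\to B$ is regular and is constant on the fibers of $\mu$.
\end{enumerate}
The same holds for meromorphic maps from a normal analytic space.
\end{lem}

\begin{proof}
In each case, the closure of the graph of $\phi$ is proper and birational over $B$ with finite fibers. It is isomorphic to $B$ by Zariski's main theorem.
\end{proof}

\subsection{Stable rational curves and $j$-invariants}\label{sec:stable curves}

Let $\delta\ge4$. The moduli space $\overline M_{0,\delta}$ is smooth and projective, and it carries a universal curve. Near a curve with $\nu$ nodes, its boundary is $\{q_1\cdots q_\nu=0\}$, where $q_e$ is a local coordinate which smooths the $e$-th node. By \cite{GHP88}, the forgetful maps define a closed embedding
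$$
\overline M_{0,\delta}\hookrightarrow\prod_{|I|=4}\overline M_{0,I}.
$$
Compose each factor with the finite map $j:\overline M_{0,4}\to\P^1$ and forget the ordering. We obtain a \emph{finite} morphism
\begin{equation}\label{eqn:J}
J:\overline M_{0,\delta}/S_\delta\to\mathrm{Sym}^{\binom\delta4}\P^1.
\end{equation}

\subsection{Lefschetz pencils and thimbles}\label{sec:Lefschetz}

We recall some classical facts; see \cite{Lamotke81}. Let $X\subset\P^r$ be a smooth projective variety of dimension $m\ge1$. A pencil of hyperplanes is a \emph{Lefschetz pencil} on $X$ if its axis is transverse to $X$ and every singular member has exactly one singular point, which is a node. A general pencil has this property, and the property is open in families.

Choose a coordinate on the pencil so that the member $X_\infty$ is smooth. The pencil gives a function
$$
\pi:X^{\rm aff}:=X\sm X_\infty\to\C
$$
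with critical values $c_1,\dots,c_\delta$. Fix $R>\max|c_j|$, and join $R$ to the $c_j$ by simple paths in the disk of radius $R$ which meet only at $R$. The vanishing cycles over the $j$-th path sweep out a \emph{thimble} $\tau_j$. The thimbles form a basis of $H_m(X^{\rm aff},\pi^{-1}(R);\Z)$, and each is determined up to sign by the isotopy class of its path.

The fiber $\pi^{-1}(R)$ is affine of dimension $m-1$, so its $m$-th homology vanishes. By Poincar\'e duality and the weak Lefschetz theorem, the image of $H_m(X^{\rm aff},\Q)$ in $H^m(X,\Q)$ is the kernel of restriction to $X_\infty$, which is the primitive cohomology. Hence we have natural maps
\begin{equation}\label{eqn:subquotient}
H_m(X^{\rm aff},\pi^{-1}(R);\Q)\hookleftarrow H_m(X^{\rm aff},\Q)\twoheadrightarrow H^m_{\rm prim}(X,\Q).
\end{equation}

\section{Monodromy of Lefschetz pencils near a stable curve}\label{sec:monodromy}

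In this section, we show that the local monodromy in Theorem \ref{thm:pencil} is controlled by the winding numbers of the functions $q_e$. Denote by $\Conf_\delta$ the space of $\delta$ distinct ordered points of $\C$.

\begin{lem}\label{lem:signs}
Consider a smooth projective family with Lefschetz pencils over a complex manifold $S$. Suppose that the pencils have coordinates, varying holomorphically, for which $\infty$ is a regular value, and that the critical values define a map $c:S\to\Conf_\delta$. If $\gamma$ is a loop in $S$ such that $c\circ\gamma$ is null-homotopic, then the monodromy of $\gamma$ on $H^m_{\rm prim}$ has order at most two.
\end{lem}

\begin{proof}
Choose $R$ so that a null-homotopy of $c\circ\gamma$ stays in the open disk of radius $R$. Along $\gamma$, the members over $R$ and $\infty$ are smooth and meet transversally. Hence the groups in \eqref{eqn:subquotient} form local systems along $\gamma$, and the maps between them are flat.

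Extend the motion of the critical values to an isotopy of the closed disk fixing its boundary, and use this isotopy to move a system of paths. The thimbles over the moving paths, with continuously chosen orientations, are flat sections of the relative homology. Since the braid $c\circ\gamma$ is trivial, each path returns to one isotopic to itself. The monodromy therefore sends $\tau_j$ to $\pm\tau_j$ for every $j$. Its square is the identity on the relative homology, and thus on the subquotient $H^m_{\rm prim}$.
\end{proof}

For the rest of this section and the next, we work in the setting of Theorem \ref{thm:pencil}, with $\V$ the variation on $H^m_{\rm prim}$. Until the proof of that theorem, we assume in addition:
\begin{equation}\label{eqn:assumption}
\text{$\V$ has level three, and the singular members are ordered.}
\end{equation}
By Lemma \ref{lem:regular}(1), we then have a morphism $c:B\to\overline M_{0,\delta}$.

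Fix $b\in B$, and suppose that the curve $c(b)$ has $\nu$ nodes. Choose a polydisk $\mathbb D$ around $c(b)$ with boundary $\{q_1\cdots q_\nu=0\}$. We take it small enough that the universal curve has a section $\sigma$ over $\mathbb D$ avoiding the nodes and the marked points. Let $U\subset c^{-1}(\mathbb D)$ be a contractible open neighborhood of $b$. Since $B$ is normal, $U^o:=U\cap B^o$ is connected. We regard the $q_e$ as holomorphic functions on $U$. They have no zeros on $U^o$, so their winding numbers define a homomorphism
$$
w=(w_1,\dots,w_\nu):\pi_1(U^o)\to\Z^\nu.
$$
We also fix a projective resolution $\mu:\wt B\to B$ which is an isomorphism over $B^o$, such that $D:=\wt B\sm B^o$ is a simple normal crossing divisor.

\begin{prop}\label{prop:monodromy}
There exist commuting nilpotent operators $N_1,\dots,N_\nu\in\mathrm{End}(V_\Q)$ such that the monodromy of every $\gamma\in\pi_1(U^o)$ is
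$$
\rho(\gamma)=\exp\Big(\sum_{e=1}^\nu w_e(\gamma)N_e\Big).
$$
\end{prop}

\begin{proof}
\textit{Step 1. The representation $\rho$ factors through $\Lambda:=w(\pi_1(U^o))$.}

Over $\mathbb D^o:=\mathbb D\cap M_{0,\delta}$, there is a unique coordinate on the universal curve which takes the values $0$ and $1$ at the first two marked points and $\infty$ at $\sigma$. It gives a map $\mathbb D^o\to\Conf_\delta$. We pull this coordinate back to the pencils over $U^o$, so that their critical values are given by the composition
$$
U^o\to\mathbb D^o\to\Conf_\delta.
$$
The first map induces $w$ on fundamental groups. By Lemma \ref{lem:signs}, every element of $\ker w$ has monodromy of finite order. This monodromy is trivial because $\V$ has level three.

\smallskip
\noindent
\textit{Step 2. The group $\Lambda$ acts unipotently.}

Let $\Lambda'\subset\Lambda$ be generated by the classes of small loops around the irreducible components $E$ of $D\cap\mu^{-1}(U)$. The class of such a loop is $(\mathrm{ord}_Eq_1,\dots,\mathrm{ord}_Eq_\nu)$. Suppose that $a\in\Z^\nu$ is orthogonal to $\Lambda'$. Then the meromorphic function $\prod_e q_e^{a_e}$ has neither zeros nor poles on $\mu^{-1}(U)$. By normality, it is a unit on $U$. Since $U$ is contractible, this unit has a logarithm, and hence $a$ is orthogonal to $\Lambda$. We conclude that $\Lambda'$ has finite index in $\Lambda$.

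The generators of $\Lambda'$ act by commuting quasi-unipotent operators. It follows that every element of $\Lambda$ acts quasi-unipotently, and thus unipotently by the level three assumption.

\smallskip
\noindent
\textit{Step 3. Construction of the operators.}

By Steps 1 and 2, $\log\rho$ defines a linear map $\Lambda\otimes\Q\to\mathrm{End}(V_\Q)$ whose image consists of commuting nilpotent operators. Compose it with a linear projection $\Q^\nu\to\Lambda\otimes\Q$, and let $N_e$ be the image of the $e$-th standard basis vector.
\end{proof}

\section{Extendability of period map for stable pencils}\label{sec:extendability}

We keep the notation of Section \ref{sec:monodromy}. The base $B$ may be singular, and $B\sm B^o$ need not have normal crossings. Nevertheless, the functions $q_e$ can be used to untwist the period map.

\begin{thm}\label{thm:nilpotent orbit}
Under the assumption \eqref{eqn:assumption}, the following hold.
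\begin{enumerate}
\item The map
$$
\Theta:=\exp\Big(-\sum_{e=1}^\nu\frac{\log q_e}{2\pi i}N_e\Big)F
$$
is single-valued on $U^o$ and extends to a holomorphic map $U\to\Fl$.
\item The period map extends to a morphism $B\to\overline M^{\rm BB}$.
\item The filtered bundle $(\overline{\mathcal V},F^\bullet)$ on $\wt B$ is the pullback of a vector bundle on $B$ filtered by subbundles.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:monodromy}, $\Theta$ is single-valued. We first extend it to $\mu^{-1}(U)$. Near a point where $D=\{t_1\cdots t_k=0\}$, write $q_e=u_e\prod_jt_j^{a_{ej}}$ with $u_e$ a unit. By Proposition \ref{prop:monodromy} again, the logarithm of the monodromy around $t_j=0$ is $M_j=\sum_ea_{ej}N_e$. Since the $N_e$ commute, we have
$$
\Theta=\exp\Big(-\sum_e\frac{\log u_e}{2\pi i}N_e\Big)\exp\Big(-\sum_j\frac{\log t_j}{2\pi i}M_j\Big)F.
$$
The first factor is holomorphic and invertible, and the rest is the map \eqref{eqn:Schmid}. Hence $\Theta$ extends to a holomorphic map $\wt\Theta:\mu^{-1}(U)\to\Fl$.

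The same computation shows that the sections $\exp\big(\sum_e\frac{\log q_e}{2\pi i}N_e\big)v$, for $v\in V_\C$, trivialize $\overline{\mathcal V}$ on all of $\mu^{-1}(U)$. In this frame, $F^p\overline{\mathcal V}$ is the pullback by $\wt\Theta$ of the tautological subbundle $\mathcal F^p$ on $\Fl$. The line bundle $A:=\bigotimes_{p=1}^m(\det\mathcal F^p)^{-1}$ is ample, and we obtain
$$
\G_{\wt B}|_{\mu^{-1}(U)}\simeq\wt\Theta^*A^{-1}.
$$

Let $Z$ be a complete curve in a fiber of $\mu$ over $U$. The degree of $\G_{\wt B}$ on $Z$ is nonnegative by Theorem \ref{thm:BFMT}, and it is nonpositive by the last isomorphism. It is therefore zero, and $Z$ is contracted both by $\wt\Theta$ and by the period map $\wt B\to\overline M^{\rm BB}$. The fibers of $\mu$ are projective and connected, so both maps are constant on the fibers over $U$. Since $b$ was arbitrary, Lemma \ref{lem:regular}(3) gives (1) and (2).

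By (1), the bundle $F^p\overline{\mathcal V}$ equals $\mu^*\Theta^*\mathcal F^p$ over $U$. As $\mu_*\O_{\wt B}=\O_B$, the coherent sheaves $\mu_*F^p\overline{\mathcal V}$ form a filtration of a vector bundle by subbundles, and they pull back to $F^p\overline{\mathcal V}$. This proves (3).
\end{proof}

Restricting to a disk gives the limiting mixed Hodge structures.

\begin{cor}
Let $\alpha:(\Delta,0)\to(U,b)$ be a holomorphic disk with $\alpha(\Delta^*)\subset U^o$, and let $\lambda_et^{a_e}$ be the leading term of $q_e(\alpha(t))$. Then the logarithm of the monodromy and the limiting Hodge filtration of $\alpha^*\V$ are
$$
\sum_ea_eN_e\quad\text{and}\quad\exp\Big(\sum_e\frac{\log\lambda_e}{2\pi i}N_e\Big)\Theta(b),
$$
for suitable branches of the logarithms. \qed
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:pencil}]
Choose a connected finite \'etale cover of $B^o$ which orders the singular members and trivializes the monodromy modulo $3$. Let $B'\to B$ be the normalization of $B$ in this cover. The family over $B'$ satisfies \eqref{eqn:assumption}, so Theorem \ref{thm:nilpotent orbit} gives the extension of the Hodge bundles and of the period map on $B'$. By Lemma \ref{lem:regular}(2), the period map is regular on $B$.
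\end{proof}

\section{The $j$-covariant of a hypersurface}\label{sec:covariant}

In this section, we express the map \eqref{eqn:J} by polynomials and determine where they vanish.

Let $g_2$ and $g_3$ be the usual invariants of a binary quartic, of degrees $2$ and $3$, normalized so that $j=1728g_2^3/(g_2^3-27g_3^2)$. They both vanish on a nonzero quartic exactly when it has a root of multiplicity at least three. For a binary form $\varphi=L_1\cdots L_\delta$ with linear factors $L_j$, put $\varphi_I:=\prod_{j\in I}L_j$ and
\begin{equation}\label{eqn:Psi}
\Psi(\varphi):=\prod_{|I|=4}\Big(1728\,g_2(\varphi_I)^3\,T_0-\big(g_2(\varphi_I)^3-27g_3(\varphi_I)^2\big)T_1\Big).
\end{equation}
This expression is symmetric in the $L_j$ and has degree $\kappa:=6\binom{\delta-1}3$ in each of them. Its coefficients are therefore $SL_2$-invariant polynomials of degree $\kappa$ in $\varphi$. It has the following two properties.
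\begin{enumerate}
\item[(a)] If $\varphi$ has distinct roots, then the divisor of $\Psi(\varphi)$ is the image of these roots under $J$.
\item[(b)] We have $\Psi(\varphi)=0$ if and only if $\varphi=0$ or $\varphi$ has a root of multiplicity at least three.
\end{enumerate}

Now let $\GG$ be the Grassmannian of lines in the dual of $\P^r$, and let $G$ be a form of degree $\delta$ on the dual space. By invariance, $\ell\mapsto\Psi(G|_\ell)$ defines an element of
$$
\mathbf W:=H^0\Big(\GG\times\P^1,\O\big(\tfrac{\kappa\delta}2,\tbinom\delta4\big)\Big).
$$
When $G$ is the equation of the dual hypersurface of a smooth variety, we call this element the \emph{$j$-covariant} of the variety. It is well defined up to a scalar, and it is nonzero by (b).

For hypersurfaces in $\P^n$, the equation of the dual is itself a polynomial in $f$. If a hyperplane $\xi$ has basis $v_1,\dots,v_n$, put
$$
f^\vee(\xi):=\mathrm{Disc}_y\,f(y_1v_1+\dots+y_nv_n).
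$$
This is a form of degree $n(d-1)^{n-1}$ in $f$ and of degree $\delta=d(d-1)^{n-1}$ in $\xi=v_1\wedge\dots\wedge v_n$. Note that $\delta\ge6$. When $X=\{f=0\}$ is smooth, its dual hypersurface is irreducible of degree $\delta$, so $f^\vee$ is its reduced equation. We define
\begin{equation}\label{eqn:Psi f}
\Psi_f\in\mathbf W,\qquad\Psi_f(\ell):=\Psi(f^\vee|_\ell).
\end{equation}
The map $f\mapsto\Psi_f$ is homogeneous, polynomial, and $SL(n+1)$-equivariant.

\begin{prop}\label{prop:center}
We have $\Psi_f\ne0$ if and only if $X=\{f=0\}$ has at worst nodes.
\end{prop}

\begin{proof}
If $\Sing(X)$ has positive dimension, then every hyperplane section is singular. Hence $f^\vee=0$ and $\Psi_f=0$.

Suppose that $X$ has isolated singularities. Then $f^\vee\ne0$ by the Bertini theorem. Let $\ell$ be a general pencil and $\xi$ a root of $f^\vee|_\ell$. By biduality and the Bertini theorem, $X\cap\xi$ has exactly one singular point $p$. Either $X$ is smooth at $p$ and $X\cap\xi$ has a node there, or $p\in\Sing(X)$ and $\xi$ is a general hyperplane through $p$.

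We compute the multiplicity of $\xi$ as in Teissier's Pl\"ucker formula \cite{Teissier73}. Deform $X$ to a general smooth hypersurface. The multiplicity is the number of critical points of the pencil on this smoothing that converge to $p$. In the first case, this number is $1$. In the second case, the L\^e--Greuel formula \cite[Chapter 5]{Looijenga84} shows that it is the sum of Milnor numbers
$$
\mu(X,p)+\mu(X\cap\xi,p).
$$
Both terms are positive. The sum equals $2$ when $p$ is a node of $X$, and it is at least $3$ otherwise. The proposition now follows from (b).
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Corollary \ref{cor:general}]
Let $B^{\rm Lef}$ be the normalized graph. It carries a morphism $b\mapsto[\Psi_b]$ to $\P\mathbf W$. Fix a point $b_0\in B^{\rm Lef}$. A general pencil $\ell$ satisfies $\Psi_{b_0}(\ell)\ne0$ and is a Lefschetz pencil on a general fiber. For such an $\ell$, the map
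$$
b\mapsto[\Psi_b(\ell)]\in\mathrm{Sym}^{\binom\delta4}\P^1
$$
is regular on a Zariski neighborhood of $b_0$. By (a), it is the composition of $J$ with the rational map $B^{\rm Lef}\dashrightarrow\overline M_{0,\delta}/S_\delta$ given by the singular members of $\ell$. Since $J$ is finite, Lemma \ref{lem:regular}(1) shows that the latter map is regular on the same neighborhood.

We apply Theorem \ref{thm:pencil} to this neighborhood, after shrinking $B^o$ so that $\ell$ is a Lefschetz pencil on every fiber. It shows that the period map is regular at $b_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:center}. The blow-up of $\mathfrak a$ is the closure of the graph of $f\mapsto[\Psi_f]$ in $P\times\P\mathbf W$, so (2) is a special case of Corollary \ref{cor:general}.

For (3), the action of $SL(n+1)$ lifts to $P^{\rm Lef}$. We linearize it by the pullback of $\O_P(k)\boxtimes\O_{\P\mathbf W}(1)$, which is ample, for $k\gg0$. By \cite[Theorem 2.1]{Reichstein89}, every semistable point of $P^{\rm Lef}$ lies over a semistable point of $P$, and every point over a stable point of $P$ is stable. Hence the quotient $\overline\M^{\rm Lef}_{(n,d)}$ has a projective morphism to $\overline\M^{\rm GIT}_{(n,d)}$. By (1), this is an isomorphism over the stable hypersurfaces with at worst nodes. Finally, the morphism in (2) is invariant, because it is invariant on a dense open subset. It therefore descends to the quotient.
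\end{proof}

\section{Minimal resolution for isolated singularities}\label{sec:minimal}

In this section, we prove Theorem \ref{thm:minimal}. We first recognize the curves contracted by a period map from the monodromy. We then show that this criterion depends only on the Milnor fibers.

A representation of a group is \emph{virtually unipotent} if a subgroup of finite index acts unipotently. Equivalently, its semisimplification has finite image.

Let $(Y,D)$ and $Z^o\subset Z$ be as in Section \ref{sec:Hodge}. Let $T$ be a small tubular neighborhood of $Z^o$ compatible with $D$, and put $G_Z:=\pi_1(T\sm D)$. This group is an extension of $\pi_1(Z^o)$ by the central subgroup generated by the meridians of the components of $D$ containing $Z$.

\begin{lem}\label{lem:contracted}
Let $\V$ be a polarized variation of $\Z$-Hodge structures on $Y\sm D$. Then $\G_Y$ has degree zero on $Z$ if and only if $G_Z$ acts virtually unipotently on $\V$.
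\end{lem}

\begin{proof}
Suppose first that the local monodromy is unipotent. The group $G_Z$ preserves the filtration $W$ of Theorem \ref{thm:restriction}, and it acts on $\gr^W\V$ through $\pi_1(Z^o)$. This action is semisimple \cite[Theorem 7.25]{Schmid73}, so it is the semisimplification of the action on $\V$. The lemma now follows from Theorem \ref{thm:restriction}.

In general, after shrinking $Y$ around $Z$, let $Y'\to Y$ be a projective log resolution of a finite cover on which $\V$ has level three. Choose a compact curve $Z'\subset Y'$ mapping onto $Z$. Then $\G_Y$ has degree zero on $Z$ if and only if $\G_{Y'}$ has degree zero on $Z'$. For suitable choices of open subsets, we have a homomorphism $G_{Z'}\to G_Z$. Its image and the meridians generate a subgroup of finite index. The meridians are central and act quasi-unipotently, so $G_Z$ acts virtually unipotently if and only if $G_{Z'}$ does.
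\end{proof}

Let $U$ be a small ball, and let $U^o\subset U$ be the complement of a proper analytic subset. By a \emph{period datum} on $U$, we mean finitely many holomorphic maps $g_j:U\to B_j$ to varieties, together with polarized variations of $\Z$-Hodge structures $\V_j$ on smooth Zariski open subsets $B_j^o\supset g_j(U^o)$. It determines a local system $\bigoplus_jg_j^*\V_j$ on $U^o$ and a meromorphic map $U\dashrightarrow\prod_j\overline M_j^{\rm BB}$. We allow $U$ to be shrunk around its center.

\begin{prop}\label{prop:comparison}
Suppose that two period data on $U$ have the following property: a subgroup of $\pi_1(U^o)$ acts virtually unipotently on one of the two local systems if and only if it does so on the other. Then the two meromorphic maps have the same normalized graph.
\end{prop}

\begin{proof}
Let $\phi,\phi'$ be the two maps and $Y_\phi,Y_{\phi'}$ their normalized graphs. Choose a projective log resolution $Y\to U$ of $U\sm U^o$ which dominates both graphs and maps to a log smooth compactification of every $B_j^o$ that occurs.

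Let $Z$ be an irreducible compact curve in a fiber of $Y\to U$. By Theorem \ref{thm:BFMT} and Lemma \ref{lem:contracted}, $\phi$ contracts $Z$ if and only if the image of $G_Z$ in $\pi_1(U^o)$ acts virtually unipotently on the first local system. The analogous statement holds for $\phi'$. Thus $\phi$ and $\phi'$ contract the same such curves.

The fibers of $Y\to Y_\phi$ are connected and projective, so $\phi'$ is constant on them. By Lemma \ref{lem:regular}(3), $\phi'$ is holomorphic on $Y_\phi$, which gives a morphism $Y_\phi\to Y_{\phi'}$. By symmetry, we obtain its inverse.
\end{proof}

For an isolated singularity $h$ in $n$ variables, let $\mathbb M(h)$ be the local system on the complement of the discriminant in $\Def(h)$ formed by the groups $H_{n-1}(\,\cdot\,,\Q)$ of the Milnor fibers.

\begin{lem}\label{lem:Milnor}
Consider a family of hypersurfaces $X_s\subset\P^n$ over a small ball $U$, with smooth general fiber, whose central fiber $X$ has isolated singularities $h_1,\dots,h_k$. Let $U^o$ be the locus of smooth fibers, and let $g_j:U\to\Def(h_j)$ be classifying maps. A subgroup of $\pi_1(U^o)$ acts virtually unipotently on $H^{n-1}_{\rm prim}(X_s)$ if and only if it does so on $\bigoplus_jg_j^*\mathbb M(h_j)$.
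\end{lem}

\begin{proof}
The family is topologically trivial outside Milnor balls around the singular points. The homology sequence of $X_s$ relative to its Milnor fibers therefore gives an exact sequence of local systems with rational coefficients
$$
H_n(X,\Sing(X))\to\bigoplus_jg_j^*\mathbb M(h_j)\to H_{n-1}(X_s)\to H_{n-1}(X,\Sing(X)),
$$
whose outer terms are constant. In addition, $H_{n-1}(X_s)$ is the direct sum of $H^{n-1}_{\rm prim}(X_s)$ and a constant local system. Hence, for any subgroup, the two representations have the same nontrivial Jordan--H\"older factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
By finite determinacy, we may take $h$ to be a polynomial. For $e\gg0$ and general $a_j\in\C$, the projective closure of $\{h+\sum_ja_jx_j^e=0\}$ has a singularity equivalent to $h$ at the origin, and it is smooth elsewhere by the Bertini theorem. Choose polynomials $p_1,\dots,p_l$ of degree less than $e$ which form a basis of its Tjurina algebra. The projective closures of
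$$
\Big\{h+\sum_ja_jx_j^e+\sum_js_jp_j=0\Big\}
$$
form an algebraic family over $\C^l$, whose germ at the origin induces the semiuniversal deformation of $h$. We define $\Def^H(h)$ to be the normalized graph of the compactified period map of this family, restricted to a small ball around the origin. By Lemma \ref{lem:Milnor} and Proposition \ref{prop:comparison}, it depends only on the local system $\mathbb M(h)$, and not on the choices made.

For (1), we compare two period data on $U$. The first is the inclusion $U\subset P$ with the universal family. The second consists of the classifying maps $g_j:U\to\Def(h_j)$ with the families just constructed. By Lemma \ref{lem:Milnor}, for either datum, a subgroup of $\pi_1(U^o)$ acts virtually unipotently exactly when it does so on $\bigoplus_jg_j^*\mathbb M(h_j)$. Proposition \ref{prop:comparison} gives (1).

For (2), the singularities $h$ and $h+u^2+v^2$ have the same deformation space and the same discriminant. The fundamental group of the complement is generated by meridians, which act by Picard--Lefschetz transformations. Under double suspension, a distinguished basis of vanishing cycles corresponds to a distinguished basis in which these transformations have the same matrices \cite[Section 2.8]{AGV88}. Thus $\mathbb M(h)\simeq\mathbb M(h+u^2+v^2)$. We conclude again by Lemma \ref{lem:Milnor} and Proposition \ref{prop:comparison}.
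\end{proof}

\begin{cor}\label{cor:corank}
Let $n$ be even, and let $X\subset\P^n$ have isolated singularities of corank at most $2$. Write them as suspensions of plane curve singularities $h_1,\dots,h_k$, and let $\mathcal C_j\to\Def(h_j)$ be the families of projective plane curves constructed above. Over a neighborhood $U$ of $[X]$, the space $P^{\min}$ is the normalized graph of the map from $U$ to a product of Satake compactifications given by the Jacobians of the $\mathcal C_j$.
\end{cor}

\begin{proof}
Since $n-2$ is even, Theorem \ref{thm:minimal} reduces the statement to the modifications $\Def^H(h_j)$. For a family of curves, the Griffiths bundle is the determinant of the Hodge bundle, which is the pullback of an ample $\Q$-line bundle on the Satake compactification. Hence the maps to $\overline M^{\rm BB}$ and to the Satake compactification contract the same curves. As in the proof of Proposition \ref{prop:comparison}, they have the same normalized graph.
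\end{proof}

\begin{rmk}
The limit in the Satake compactification is the Jacobian of the normalization of the stable limit \cite{Namikawa73}. In the setting of Corollary \ref{cor:corank}, the points of $P^{\min}$ over $[X]$ are therefore described, up to finite ambiguity, by the Jacobians of the normalized tails of the stable reductions of the $h_j$. When $n$ is odd and the corank is at most $3$, Theorem \ref{thm:minimal} reduces the problem in the same way to surfaces, where the period map is regular on the normalized KSB moduli space by \cite[Section 3]{Park26}.
\end{rmk}

\end{document}
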